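\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{plain}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{corrings}{Corollary~\ref{cor:rings}}
\newtheorem*{thmone}{Theorem~\ref{thm:one}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Slice Genus and Homology Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

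\begin{abstract}
For a subring $R$ of $\Q$, does the least genus of a surface bounded by a knot in an $R$-homology $4$-ball depend on anything besides whether $2$ is invertible in $R$? We show that it depends on every prime. For each prime $p$ there are knots whose smooth genus in one fixed $\Z[1/p]$-homology ball is smaller, by an arbitrarily large amount, than their topological genus in every $\Z_{(p)}$-homology ball. In particular the slice genus can drop when $B^4$ is replaced by a $\Z/2$-homology ball, and it can drop from two to one. We first realize a rotation of half of a link by a surface in a $\Z[1/p]$-homology cobordism. We then show that a surface of similar genus in a $\Z_{(p)}$-homology ball would force the meridian to have a $p$-th root in a ring where it has none.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Knots and surfaces will be oriented, and CAT means smooth or topological locally flat. Let $R$ be a subring of $\Q$. An \emph{$R$-homology ball} is a compact oriented $4$-manifold $V$ with $\partial V=S^3$ and $H_*(V;R)\cong H_*(B^4;R)$. The \emph{CAT $R$-genus} $g^R(K)$ of a knot $K\subset S^3$ is the least genus of a connected CAT surface bounded by $K$ in a CAT $R$-homology ball. The knot is \emph{$R$-slice} if $g^R(K)=0$. Allowing only $V=B^4$ gives the slice genus $g_4(K)$. We write $\Z_{(p)}$ for the ring in which all primes other than $p$ are inverted, so $\Z_{(2)}$-homology balls are the same as $\Z/2$-homology balls.

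Cochran, Franklin, Hedden and Horn \cite{CFHH} studied $R$-concordance through the zero-framed surgery $M_K$. They noted that $K$ is $R$-slice exactly when $M_K$ bounds an $R$-homology circle, and they constructed a $\Z[1/p]$-homology cobordism between $M_K$ and the zero surgery on the $(p,1)$-cable of $K$. So every prime plays a role for zero surgeries. For surfaces bounded by knots, only the prime $2$ has been seen to matter.

\begin{question}\label{q:main}
If $2$ is not invertible in $R$, is $g^R(K)=g_4(K)$ for every knot $K$? More generally, for which rings $R$ and $R'$ is $g^R=g^{R'}$?
\end{question}

Inverting $2$ has a large effect. The figure-eight knot is $\Z[1/2]$-slice, as is every strongly negative amphichiral knot \cite{Cha07,Kaw}, and a single ball serves for all of these \cite{Lev}; see also \cite{HKPS,DLS}. Miller \cite{Mil} showed that such knots can have arbitrarily large topological slice genus. These constructions rest on an orientation-reversing symmetry, which has no analogue of odd order. The usual obstructions are also evidence for a positive answer to the first question. A $\Z_{(2)}$-slice knot is algebraically slice \cite{Cha07}, and the genus bound from $\tau$ holds in every smooth rational homology ball \cite{OS}. To our knowledge, no knot was known to have smaller genus in a $\Z/2$-homology ball than in $B^4$.

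We answer Question~\ref{q:main} in both categories. In Section~\ref{sec:rotation} we construct a smooth $\Z[1/p]$-homology ball $V_p$ with fundamental group $\Z/p$, and we prove the following.

\begin{thmmain}
Let $p$ be a prime and let $n>1$ be coprime to $p(p-1)$. There is a knot $K$ that bounds a smooth surface of genus $\frac12\big((p-2)n+p\big)$ in $V_p$, while every locally flat surface bounded by $K$ in a topological $\Z_{(p)}$-homology ball has genus at least $\frac12(pn-p-2)$.
\end{thmmain}

The two bounds differ by $n-p-1$. For odd $p$ their ratio tends to $p/(p-2)$, so in the $\Z/2$-homology ball $V_3$ one can save nearly two thirds of the slice genus.

\begin{corrings}
Let $R,R'$ be subrings of $\Q$. If $R'\subset R$, then $g^R\le g^{R'}$ in each category. Otherwise $g^R_{\mathrm{top}}(K)-g^{R'}_{\mathrm{smooth}}(K)$ is not bounded above. In particular, in either category, the function $g^R$ determines $R$.
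\end{corrings}

The drop already occurs at the smallest positive genus.

\begin{thmone}
There is an algebraically slice knot $K$ with $g_4(K)=g^{\Z}(K)=2$ in both categories that bounds a smooth surface of genus one in the $\Z/2$-homology ball $V_3$.
\end{thmone}

The surfaces come from Section~\ref{sec:rotation}. There we cut a link along a Heegaard torus, rotate one side through $2\pi/p$, and realize the change by a cobordism of unexpectedly large Euler characteristic. In Section~\ref{sec:examples} we build knots for which the rotated link is slice. The $p$-th power of the rotation acts on their Alexander modules as the meridian does. Sections~\ref{sec:fillings} and~\ref{sec:question} show that, for suitable satellites, the rotation must act as a scalar on the part of the Alexander module that survives in a $4$-manifold bounded by $M_K$. That scalar is a $p$-th root of the meridian, and we show that very little can survive unless $p$ is inverted. The lower bound in Theorem~\ref{thm:main} depends only on the $\Z_{(p)}$-homology cobordism class of $M_K$.

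The rotation resembles the rotor move of Anstee, Przytycki and Rolfsen \cite{APR}, which is performed along a sphere. The ambient cobordism is a logarithmic transformation of $S^3\times[0,1]$. The method of bounding genus by playing large satellite signatures against the number of generators of a module goes back to Gilmer \cite{Gil}, and its $L^2$ form appears in \cite{Cha08,CMP}. The complexity of a rational filling comes from \cite{CO,Cha07}.

We do not settle the genus zero case: we do not know whether a $\Z_{(2)}$-slice knot must be slice. Nor do our methods separate $B^4$ from integral homology balls.

\section{Homology cobordism and rotations of links}\label{sec:rotation}

Regard $S^3$ as the unit sphere in $\mathbb{C}^2$. The torus $F=\{|z|=|w|\}$ divides it into solid tori $Y_+=\{|z|\le|w|\}$ and $Y_-=\{|z|\ge|w|\}$. Let $A=\{z=0\}$ be the core of $Y_+$, and let
\[
r(z,w)=(e^{2\pi i/p}z,w)
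\]
be the rotation of order $p$ about $A$. It preserves $Y_\pm$ and acts freely on $F$. An \emph{orbit circle} is a circle in $F$ on which $w$ is constant, oriented by increasing $\arg z$. Orient $A$ so that it has linking number $1$ with the orbit circles. Fix a collar $F\times[-1,1]$, with $F\times[0,1]\subset Y_+\setminus A$, on which $r$ acts through the first factor. Links and tangles are taken to be vertical near $F=F\times\{0\}$.

Call an oriented link $L$ \emph{admissible} if the signed set $L\cap F$ is invariant under $r$. In that case
\[
L^r=(L\cap Y_+)\cup r^{-1}(L\cap Y_-)
\]
is again an oriented link.

\begin{theorem}\label{thm:rotation}
There is a smooth $\Z[1/p]$-homology cobordism $C_p$ from $S^3$ to $S^3$, with $\pi_1(C_p)\cong\Z/p$, that has the following property. If $L$ is admissible and meets $F$ in $pk$ points, then $C_p$ contains a smooth oriented cobordism $S$ from $L$ to $L^r$ with $\chi(S)=-(p-1)k$. Every component of $S$ meets $L$.
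\end{theorem}

\begin{proof}
Let $\Z/p$ act on $F\times D^2$, by $r$ on $F$ and by a rotation through $\pm2\pi/p$ on $D^2$. The action is free, so the quotient $Z$ is a smooth oriented $4$-manifold. Its boundary is a bundle over a circle with fiber $F$ and monodromy $r^{\pm1}$. Divide the circle into consecutive arcs $I_1,I_2,I_3,I_4$, and trivialize the bundle over $I_1\cup I_2\cup I_3$ by lifting this arc to $\partial D^2$. Set
\[
C_p=(Y_+\times I_1)\ \cup_{F\times I_1}\ Z\ \cup_{F\times I_3}\ (Y_-\times I_3),
\]
with corners smoothed. One boundary component is $Y_+\cup(F\times I_2)\cup Y_-=S^3$. In the other, $Y_+$ and $Y_-$ are glued by the monodromy. For the appropriate sign of the rotation of $D^2$, the identity of $Y_+$ and the map $r^{-1}$ of $Y_-$ together identify this component with $S^3$.

The manifold $C_p$ deformation retracts to the union of $Z$ with either boundary component, and this union is homotopy equivalent to $S^3\cup_F Z$. The inclusion $F\to Z$ is homotopy equivalent to the $p$-fold covering of tori $F\to F/\langle r\rangle$. That covering is a $\Z[1/p]$-homology equivalence, and its cokernel on $\pi_1$ is $\Z/p$. The claims about $C_p$ follow.

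Let $P=L\cap F$. The image of $P\times D^2$ in $Z$ consists of $k$ disks. They are oriented by the signs of the points of $P$, since $r$ preserves the signs. Let $S$ be the union of these disks with $(L\cap Y_+)\times I_1$ and $(L\cap Y_-)\times I_3$. This is an oriented surface that meets the two boundary components in $L$ and $L^r$, and each of its components meets $L$. Each of the two products has Euler characteristic $pk/2$ and is attached along $pk$ arcs. Hence $\chi(S)=k+pk-2pk$.
\end{proof}

Let $V_p$ be obtained by capping off the end of $C_p$ that contains $L^r$ with $B^4$. It is a smooth $\Z[1/p]$-homology ball.

We now fix the set $P$. Take two nearby orbit circles. Mark $pn$ equally spaced positive points on the first, and $pn$ negative points with the same $z$-coordinates on the second. Join corresponding points by short arcs in $F$ with constant $z$-coordinate, which we call \emph{rungs}. The set $P$ of $2pn$ marked points and the set of rungs are invariant under $r$.

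Let $T\subset F\times[0,1)$ be an oriented tangle consisting of $pn$ arcs, with signed boundary $P$. Let $\overline T\subset F\times(-1,0]$ be its reflection, with the orientation reversed. Define
\[
L(T)=A\cup T\cup r(\overline T).
\]

\begin{corollary}\label{cor:upper}
Suppose that the knot $K$ is obtained from $L(T)$ by $m$ oriented band moves. Then $K$ bounds a smooth connected surface of genus $\frac12\big((p-2)n+m\big)$ in $V_p$, and one of genus $\frac12(pn+m)$ in $B^4$.
\end{corollary}

\begin{proof}
The link $L(T)$ is admissible, and $L(T)^r=A\cup T\cup\overline T$. Spinning $T$ through half a turn gives $pn$ disjoint disks bounded by $T\cup\overline T$. They lie in a collar of $\partial B^4$, over $F\times[-1,1]$. The unknot $A$ can be pushed straight through this collar and then capped by a disk. Combine these $pn+1$ disks with Theorem~\ref{thm:rotation} and the $m$ bands. We obtain a connected surface in $V_p$ bounded by $K$, with Euler characteristic
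\[
(pn+1)-2n(p-1)-m=1-\big((p-2)n+m\big).
\]

For the second surface, do band moves on $L(T)$ along the $pn$ rungs. Since the rungs are $r$-invariant, the result consists of $A$, a link in $F\times(0,1)$, and the image under $r$ of the reversed reflection of that link. Undo $r$ by an isotopy of $F\times(-1,0)$. The two reflected links then cobound annuli, and $A$ bounds a disk as before. The resulting connected surface has Euler characteristic $1-pn-m$.
\end{proof}

\section{Knots of small genus in $V_p$}\label{sec:examples}

Number the positive points of $P$ consecutively. Let $s_i$ be the half twist along the arc of the orbit circle between the $i$-th and $(i+1)$-st of them. For a braid $b$ in the $s_i$, let $T(b)$ be the tangle that is vertical in $F\times[0,\epsilon]$, then performs $b$ on the positive strands, and ends in caps parallel to the rungs. Put $\Phi=t^2-t+1$.

We use two models. Each specifies a tangle $T$, a knot $K_0$ obtained from $L(T)$ by $m$ bands lying in $Y_+\setminus(F\times[0,\epsilon])$, and an auxiliary prime $\ell$. We write $\cA=H_1(M_{K_0};\F_\ell[t^{\pm1}])$ for the Alexander module of $K_0$ modulo $\ell$. It is finite, and $1-t$ acts invertibly on it.

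\begin{example}\label{ex:main}
Let $p$ be prime, let $n>1$ be coprime to $p(p-1)$, and let $\ell=p$. Consider the $n$-strand braid
\[
\beta=(s_1^3s_2^3\cdots s_{n-1}^3)^{p^2}.
\]
Divide the positive points into $p$ consecutive blocks of size $n$. Let $b$ be $\beta^j$ on the $j$-th block, for $0\le j<p$, and let $T=T(b)$. The rotation moves each block to the next. Therefore $T\cup r(\overline T)$ consists of $p-1$ copies of the closure of $\beta$ and one copy of the closure of $\beta^{1-p}$, lying in disjoint balls $D_j\times(-1,1)$ with $D_j\subset F$ a disk. These closures are knots, by the condition on $n$. Join each of them to $A$ by a band running straight up from one of its caps. The result $K_0$ is their connected sum, and $m=p$.
\end{example}

\begin{lemma}\label{lem:burau}
In Example~\ref{ex:main}, $\cA$ has $\big(\F_p[t^{\pm1}]/\Phi^3\big)^{p(n-1)}$ as a quotient.
\end{lemma}

\begin{proof}
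The unreduced Burau matrix $B$ of $s_i$ satisfies $(B-I)(B+tI)=0$, so $B^3-I=\Phi\,(B-I)$. Thus the Burau matrix of $\beta$ has the form $(I+\Phi X)^{p^2}$, which is congruent to $I+\Phi^{p^2}X^{p^2}$ modulo $p$. It follows that every power of $\beta$ has Burau matrix congruent to $I$ modulo $(p,\Phi^3)$.

If a braid with Burau matrix $B'$ closes to a knot, then $B'-I$ presents the direct sum of the Alexander module and a free module of rank one \cite[Chapter 3]{Bir}. So each of the $p$ summands of $K_0$ has an Alexander module whose reduction modulo $(p,\Phi^3)$ is free of rank $n-1$.
\end{proof}

\begin{example}\label{ex:one}
Let $p=3$, $n=1$, $\ell=2$ and $T=T(s_1^3)$. Then $T\cup r(\overline T)$ is the closure of $s_1^3s_2^{-3}$. This is the square knot $Q$, and it lies in a ball $D\times(-1,1)$.

The square knot is also a band sum of the two-component unlink. By general position the band misses some standard arc joining the two components. Hence it lies in the ball complementary to a neighborhood of that arc, which meets the unlink in a trivial tangle. Insert this band into a neighborhood of an arc running straight up from a cap of $T$ to $A$. The result is $K_0=Q\#Q$, with $m=1$. Here $\cA\cong\F_4^4$, where $\F_4=\F_2[t]/\Phi$.
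\end{example}

The rest of the construction is the same for both models. Choose an orbit circle $x$ that misses the disks $D_j$ or $D$, and a base point on $x$. Then $x$ has linking number $1$ with $K_0$. Let $\gamma$ be the arc of $x$ from the base point to its image under $r$, and define an automorphism of $\pi_1(F\setminus P)$ by
\[
\theta(g)=\gamma\cdot r(g)\cdot\gamma^{-1}.
\]
Then $\theta(x)=x$, and $\theta^p$ is conjugation by $x$.

Let $G\subset\pi_1(F\setminus P)$ be the normal subgroup of loops that are null-homotopic in $F$ and have linking number zero with $K_0$. A loop that is null-homotopic in $F$ is a product of conjugates of meridians of points of $P$, and its linking number is the signed count of these. Hence $\theta(G)=G$. Each $g\in G$ has a class $[g]\in\cA$. The map $g\mapsto[g]$ is a homomorphism, and
\begin{equation}\label{eq:root}
[\theta^p(g)]=[xgx^{-1}]=t\,[g].
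\end{equation}

By the \emph{meridian of a band} we mean a small circle surrounding the band.

\begin{lemma}\label{lem:generate}
The module $\cA$ is generated by the classes $[g]$, for $g\in G$, together with the classes of the meridians of the $m$ bands.
\end{lemma}

\begin{proof}
The group of the complement of $L(T)$ and the bands surjects onto the group of $K_0$. Killing the meridians of the bands turns it into the group of $L(T)$. This link is the split union of $A$ and a closed braid, so its group is generated by $x$ and by meridians $y$ of points of $P$, oriented to have linking number $1$. Therefore $\cA$, modulo the meridians of the bands, is generated by the classes of the loops $yx^{-1}$. The commutator $yxy^{-1}x^{-1}$ lies in $G$, and its class is $1-t$ times that of $yx^{-1}$. Since $1-t$ acts invertibly on $\cA$, the lemma follows.
\end{proof}

As $\cA$ is finite, we can choose $g_1,\dots,g_k\in G$ so that
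\begin{equation}\label{eq:exhaust}
\big\{([g_i],[\theta g_i]) : 1\le i\le k\big\}=\big\{([g],[\theta g]) : g\in G\big\}.
\end{equation}
Write each $g_i$ as a product of conjugates of meridians. Join small horizontal disks about the corresponding strands of $T$ by thin disjoint bands in $(F\setminus P)\times(0,\epsilon)$. This gives curves $\zeta_i$, freely homotopic to $g_i$ in the complement of $T$, that bound disjoint disks in $F\times(0,\epsilon)$. Let $\zeta_i'\subset F\times(-\epsilon,0)$ be the image under $r$ of the reflection of $\zeta_i$. It is freely homotopic to $\theta(g_i)$ in the complement of $K_0$.

For $k<i\le k+m$, let the $\zeta_i$ be the meridians of the bands, and let the $\zeta_i'$ be small unknots split from everything else. All the curves $\zeta_i,\zeta_i'$ have linking number zero with $K_0$, and they bound disjoint disks in $S^3$.

Given knots $J_1,\dots,J_{k+m}$, let $K$ be the satellite of $K_0$ obtained by tying the strands that pass through the disk of $\zeta_i$ into $J_i$, and those that pass through the disk of $\zeta_i'$ into the mirror image of $J_i$, with zero framing. The knots $J_i$ will be chosen in Section~\ref{sec:question}.

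\begin{proposition}\label{prop:upper}
For any choice of the $J_i$, the knot $K$ bounds smooth surfaces of genus $\frac12\big((p-2)n+m\big)$ in $V_p$ and of genus $\frac12(pn+m)$ in $B^4$.
\end{proposition}

\begin{proof}
The operations along $\zeta_1,\dots,\zeta_k$ change $T$ into another tangle $T'$ of $pn$ arcs in $F\times[0,1)$. Those along $\zeta'_1,\dots,\zeta'_k$ change $r(\overline T)$ into $r(\overline{T'})$. The remaining operations only tie knots in the bands. So $K$ is obtained from $L(T')$ by $m$ band moves, and Corollary~\ref{cor:upper} applies.
\end{proof}

\section{Invariants of fillings of the zero surgery}\label{sec:fillings}

In this section $K$ is any knot, $M=M_K$, and $\ell$ is any prime.

\begin{definition}
An \emph{$\ell$-filling} of $M$ is a compact connected oriented topological $4$-manifold $W$ with $\partial W=M$ such that $H_1(M;\Z_{(\ell)})\to H_1(W;\Z_{(\ell)})$ is an isomorphism. There is then a unique epimorphism $\phi\colon\pi_1(W)\to\Z$ that takes the meridian of $K$ to a positive integer $c$, called the \emph{complexity}. It is prime to $\ell$.
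\end{definition}

For such a filling, $H_1(W,M)$ is finite of order prime to $\ell$. By duality, $b_3(W)=0$ and $H_2(W)$ has no $\ell$-torsion. Hence $\dim H_2(W;\F_\ell)=b_2(W)$.

\begin{lemma}\label{lem:filling}
If $K$ bounds a connected locally flat surface $\Sigma$ of genus $g$ in a topological $\Z_{(\ell)}$-homology ball $V$, then $M$ has an $\ell$-filling with $b_2=2g$. If $V$ is an integral homology ball, this filling has complexity $1$.
\end{lemma}

\begin{proof}
The surface has a normal bundle \cite[\S9.3]{FQ}, which we trivialize. Let $E$ be its exterior. The exact sequence of $(V,E)$ shows that $H_1(E;\Z_{(\ell)})$ is free of rank one on the meridian. So there is an epimorphism $\phi\colon H_1(E)\to\Z$ taking the meridian to a positive integer prime to $\ell$. If $V$ is an integral homology ball, this integer is $1$. The boundary of a push-off of $\Sigma$ is killed by $\phi$, so it is the zero-framed longitude of $K$.

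Every homomorphism from the first homology of a closed oriented surface to $\Z$ extends over some handlebody. Choose a handlebody $H$, with $\partial H=\Sigma\cup D^2$, over which the restriction of $\phi$ to the push-off extends. Put $W=E\cup_{\Sigma\times S^1}(H\times S^1)$. Then $\partial W=M$, the map $H_1(E)\to H_1(W)$ is onto, and $\phi$ extends over $W$. Thus $W$ is an $\ell$-filling. Finally, $b_2(W)=\chi(W)=\chi(E)=2g$.
\end{proof}

\subsection{The Alexander module of a filling}

Let $W$ be an $\ell$-filling, and let $\Lambda=\F_\ell[u^{\pm1}]$ be the coefficient system given by $\phi$. Since $H_1(W;\F_\ell)\cong\F_\ell$, multiplication by $u-1$ is surjective on $H_1(W;\Lambda)$. This module is therefore torsion, and so finite. By flatness,
\[
H_1(M;\Lambda)\cong H_1(M;\F_\ell[t^{\pm1}])\otimes_{\F_\ell[t^{\pm1}]}\Lambda,\qquad\text{where } t=u^c.
\]
Let $\cI$ and $\cN$ be the image and the kernel of $H_1(M;\Lambda)\to H_1(W;\Lambda)$. A bar over a module means that the actions of $u$ and $u^{-1}$ are exchanged.

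\begin{lemma}\label{lem:duality}
There is a submodule $\cN'\subset\cN$ such that $\cN/\cN'$ is generated by $b_2(W)$ elements and $\cN'$ is a quotient of $\overline{\cI}$.
\end{lemma}

\begin{proof}
Coefficients are in the principal ideal domain $\Lambda$. We have $\cN=\partial H_2(W,M)$. Let $\mathcal T$ be the torsion submodule of $H_2(W,M)$, and put $\cN'=\partial\mathcal T$. By duality $H_2(W,M)$ has the same rank as $H_2(W)$, and by universal coefficients this rank is at most $\dim H_2(W;\F_\ell)=b_2(W)$. This proves the first claim.

Duality and universal coefficients identify the map from the torsion of $H_2(W)$ to $\mathcal T$ with the conjugate of
\[
\Ext^1_\Lambda(H_1(W,M),\Lambda)\longrightarrow\Ext^1_\Lambda(H_1(W),\Lambda).
\]
The sequence $0\to\cI\to H_1(W)\to H_1(W,M)$ is exact and $\Ext^2_\Lambda$ vanishes. So the cokernel of this map is $\Ext^1_\Lambda(\cI,\Lambda)\cong\cI$. The second claim follows because $\partial$ vanishes on the image of $H_2(W)$.
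\end{proof}

\subsection{Signatures of satellites}

We use three known facts about the von Neumann $\rho$-invariant $\rho(M,\varphi)$ of a homomorphism $\varphi\colon\pi_1(M)\to\Gamma$.

\begin{enumerate}
\item[(i)] For each closed oriented $3$-manifold $M$ there is a constant $C_M$ such that $|\rho(M,\varphi)|\le C_M$ for all $\varphi$ \cite{CG}.

\item[(ii)] If $\varphi$ extends over a compact oriented topological $4$-manifold $W$ with boundary $M$, then $\rho(M,\varphi)$ is the $L^2$-signature of $W$ minus its ordinary signature. Suppose that $\Gamma=B\rtimes\Z$, with $B$ an abelian $\ell$-group. Then $\Gamma$ is amenable and lies in Strebel's class $D(\F_\ell)$ \cite[Lemma 6.8]{ChO}, so the second $L^2$-Betti number of $W$ over $\Gamma$ is at most $\dim H_2(W;\F_\ell)$ \cite[Theorem 3.11]{Cha14}. For an $\ell$-filling this gives $|\rho(M,\varphi)|\le2b_2(W)$.

\item[(iii)] Let $K$ be the satellite of $K_0$ obtained by tying $J$ along an unknotted curve $\zeta$, and let $h\colon M_K\to M_{K_0}$ be the standard degree one map. If $\varphi_0\colon\pi_1(M_{K_0})\to\Gamma$ takes $\zeta$ to an element of finite order $d$, then
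\[
\rho(M_K,\varphi_0h_*)=\rho(M_{K_0},\varphi_0)+\rho_d(J),\qquad
\rho_d(J)=\frac1d\sum_{j=0}^{d-1}\sigma_J(e^{2\pi ij/d}).
\]
Here $\sigma_J$ is the Levine--Tristram signature. See \cite[\S8]{ChO} and \cite[\S4]{Cha14}.
\end{enumerate}

If $\zeta$ has linking number zero with $K_0$, then $h$ induces an isomorphism on fundamental groups modulo their second derived subgroups. We use it to identify the Alexander modules of $K$ and $K_0$. A free homotopy class of linking number zero in the complement of $K_0$ then determines a cyclic submodule of $H_1(W;\Lambda)$, for every $\ell$-filling $W$ of $M_K$.

\begin{proposition}\label{prop:signature}
Let $K_0$ be a knot and let $N\ge0$. Let $\zeta_1,\zeta_1',\dots,\zeta_q,\zeta_q'$ be curves that have linking number zero with $K_0$ and bound disjoint disks in $S^3$. There are knots $J_1,\dots,J_q$ with the following property. Form $K$ by tying $J_i$ along $\zeta_i$ and its mirror image along $\zeta_i'$, for each $i$. If $W$ is an $\ell$-filling of $M_K$ with $b_2(W)\le N$, then $\zeta_i$ and $\zeta_i'$ determine the same submodule of $H_1(W;\Lambda)$ for every $i$.
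\end{proposition}

\begin{proof}
The invariant $\rho_\ell$ is additive under connected sum, changes sign under mirror image, and is nonzero on the trefoil. Choose connected sums of trefoils $J_i$ such that
\[
|\rho_\ell(J_i)|>C_{M_{K_0}}+2N+\sum_{j<i}|\rho_\ell(J_j)|.
\]
Let $W$ be as in the statement, and let $B$ be any quotient module of $H_1(W;\Lambda)=H_1(\ker\phi;\F_\ell)$. The natural map $\ker\phi\to B$ extends to a homomorphism $\pi_1(W)\to B\rtimes\Z$. The target is metabelian, so the restriction to $\pi_1(M_K)$ has the form $\varphi_0h_*$.

Each of our curves maps into $B$, and so has order $1$ or $\ell$. Put $\delta_i=0$ if $\zeta_i$ maps to zero and $\delta_i=1$ otherwise, and define $\delta_i'$ likewise. Repeated use of (iii) gives
\[
\rho(M_K,\varphi_0h_*)=\rho(M_{K_0},\varphi_0)+\sum_i(\delta_i-\delta_i')\,\rho_\ell(J_i).
\]
By (i) and (ii), the sum has absolute value at most $C_{M_{K_0}}+2N$. This is impossible if some $\delta_i\ne\delta'_i$, as one sees from the largest such $i$. Therefore $\zeta_i$ vanishes in $B$ if and only if $\zeta_i'$ does. Now take $B$ to be the quotient by the submodule determined by $\zeta_i$, and then the quotient by the submodule determined by $\zeta_i'$.
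\end{proof}

\section{Question~\ref{q:main}}\label{sec:question}

Return to the knots of Section~\ref{sec:examples}. Put $N=p(n-1)$ in Example~\ref{ex:main} and $N=4$ in Example~\ref{ex:one}. Choose the $J_i$ by Proposition~\ref{prop:signature}. This completes the definition of $K$.

Let $W$ be an $\ell$-filling of $M_K$ with $b_2(W)\le N$ and complexity $c$. For $g\in G$, let $v(g)\in\cI$ be the image of $[g]$. Then $v\colon G\to\cI$ is a homomorphism with the following properties.
\begin{enumerate}
\item[(a)] $v(G)$ generates $\cI$ over $\Lambda$.
\item[(b)] $\Lambda\,v(\theta g)=\Lambda\,v(g)$ for every $g\in G$.
\item[(c)] $v(\theta^pg)=u^c\,v(g)$ for every $g\in G$.
\end{enumerate}
Indeed, the meridians of the bands are paired with trivial curves, so they vanish in $H_1(W;\Lambda)$ by Proposition~\ref{prop:signature}. Hence (a) follows from Lemma~\ref{lem:generate}. Property (b) follows from Proposition~\ref{prop:signature} and \eqref{eq:exhaust}, and (c) is \eqref{eq:root}.

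\begin{theorem}\label{thm:filling}
Let $K$ be the knot built from Example~\ref{ex:main}. Every $p$-filling $W$ of $M_K$ satisfies $b_2(W)\ge p(n-1)-2$.
\end{theorem}

\begin{proof}
We may assume that $b_2(W)\le N$, so that (a), (b) and (c) hold. Here $\Lambda=\F_p[u^{\pm1}]$, and $c$ is prime to $p$.

We claim that there is no irreducible $f\in\Lambda$ for which $\cI$ has $(\Lambda/f^2)^2$ as a quotient. Suppose there is, and compose $v$ with the quotient map. Properties (a), (b) and (c) persist. The ring $\Lambda/f^2$ is local, so by (a) there are $g,g'\in G$ such that $v(g),v(g')$ is a basis. By (b), $v(\theta g')=\varepsilon\,v(g')$ for a unit $\varepsilon$ of $\Lambda/f^2$.

Let $g''\in G$ be any element for which $v(g''),v(g')$ is a basis. Applying (b) to $g''$ and to $g''g'$ gives scalars $\varepsilon_1,\varepsilon_2$ with
\[
v(\theta g'')=\varepsilon_1v(g''),\qquad
\varepsilon_1v(g'')+\varepsilon\,v(g')=\varepsilon_2\big(v(g'')+v(g')\big).
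\]
Hence $\varepsilon_1=\varepsilon_2=\varepsilon$. Taking $g''=g,\theta g,\theta^2g,\dots$ in turn, we find that $v(\theta^jg)=\varepsilon^jv(g)$ for all $j\ge0$. By (c),
\[
u^c\equiv\varepsilon^p\pmod{f^2}.
\]
Lift $\varepsilon$ to $\Lambda$ and differentiate with respect to $u$. In characteristic $p$ this shows that $f$ divides $cu^{c-1}$, which is a unit. This contradiction proves the claim.

Now let $f$ be an irreducible factor of $\Phi(u^c)$ in $\Lambda$. Replace $\cM=H_1(M_K;\Lambda)$, and the modules $\cI,\cN,\cN'$, by their $f$-primary parts. The claim says that $\cI$ has at most one cyclic summand not killed by $f$, so $f\cI$ is cyclic. The claim for $f(u^{-1})$, together with Lemma~\ref{lem:duality}, shows that $f\cN'$ is cyclic. Put $b=b_2(W)$. Using Lemma~\ref{lem:duality} once more, we obtain elements $a,a',a_1,\dots,a_b$ of $\cM$ with
\[
f\cM\subset\Lambda a+\cN,\qquad
\cN=\Lambda a_1+\dots+\Lambda a_b+\cN',\qquad
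f\cN'=\Lambda a'.
\]
Thus $f^2\cM$ lies in a module generated by $b+2$ elements. Since $\Lambda$ is a principal ideal domain, $f^2\cM$ is itself generated by $b+2$ elements. On the other hand, $\cM$ surjects onto $(\Lambda/f^3)^{p(n-1)}$ by Lemma~\ref{lem:burau}, so $f^2\cM$ surjects onto $(\Lambda/f)^{p(n-1)}$. Therefore $b+2\ge p(n-1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $n>1$ be coprime to $p(p-1)$. There is a knot $K$ that bounds a smooth surface of genus $\frac12\big((p-2)n+p\big)$ in $V_p$, while every locally flat surface bounded by $K$ in a topological $\Z_{(p)}$-homology ball has genus at least $\frac12(pn-p-2)$.
\end{theorem}

\begin{proof}
Take the knot built from Example~\ref{ex:main}. The surface in $V_p$ is given by Proposition~\ref{prop:upper} with $m=p$. The lower bound follows from Lemma~\ref{lem:filling} and Theorem~\ref{thm:filling}.
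\end{proof}

Proposition~\ref{prop:upper} also gives $g_4(K)\le\frac12(pn+p)$, so the lower bound is within $p+1$ of the slice genus. Moreover, the conclusion of Theorem~\ref{thm:filling} passes to every $3$-manifold that is $\Z_{(p)}$-homology cobordant to $M_K$, since the cobordism can be glued to a filling. By \cite[Theorem 2.1]{CFHH}, the lower bound therefore holds for every satellite of $K$ whose pattern is slice in $S^3$ and has positive winding number prime to $p$.

\begin{corollary}\label{cor:rings}
Let $R,R'$ be subrings of $\Q$. If $R'\subset R$, then $g^R\le g^{R'}$ in each category. Otherwise $g^R_{\mathrm{top}}(K)-g^{R'}_{\mathrm{smooth}}(K)$ is not bounded above. In particular, in either category, the function $g^R$ determines $R$.
\end{corollary}

\begin{proof}
If $R'\subset R$, then every $R'$-homology ball is an $R$-homology ball. Otherwise some prime $p$ is invertible in $R'$ but not in $R$. Then $V_p$ is an $R'$-homology ball, and every $R$-homology ball is a $\Z_{(p)}$-homology ball. For the knots of Theorem~\ref{thm:main} the difference is at least $n-p-1$, and $n$ can be taken arbitrarily large.
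\end{proof}

\begin{theorem}\label{thm:one}
There is an algebraically slice knot $K$ with $g_4(K)=g^{\Z}(K)=2$ in both categories that bounds a smooth surface of genus one in the $\Z/2$-homology ball $V_3$.
\end{theorem}

\begin{proof}
Take the knot built from Example~\ref{ex:one}. It is obtained from the ribbon knot $Q\#Q$ by satellite operations of winding number zero, so it is algebraically slice. Proposition~\ref{prop:upper}, with $p=3$ and $n=m=1$, gives smooth surfaces of genus one in $V_3$ and of genus two in $B^4$.

Suppose that $K$ bounds a locally flat surface of genus at most one in an integral homology ball. Lemma~\ref{lem:filling} gives a $2$-filling $W$ with $c=1$ and $b_2(W)\le2$. Then $u=t$, and $\cI$ is a quotient of $\cA\cong\F_4^4$.

The subgroup $v(G)$ is invariant under $t^{\pm1}$, because $G$ is invariant under conjugation by $x$. So $v(G)=\cI$ by (a). By (b), $\theta$ induces an additive automorphism of $\cI$ that preserves every $\F_4$-line. It commutes with $t$, since $\theta(x)=x$. Hence it acts on each line by a scalar $\varepsilon\in\F_4^\times$, and (c) gives $\varepsilon^3=t$. But $\varepsilon^3=1$ and $t\ne1$ in $\F_4$. Therefore $\cI=0$.

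Lemma~\ref{lem:duality} now shows that $\F_4^4$ is generated by $b_2(W)\le2$ elements, which is false. Thus $g^\Z_{\mathrm{top}}(K)\ge2$.
\end{proof}

\end{document}
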